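\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\one}{\mathbf{1}}

\title{Distance labeling schemes for sparse graphs:\\ the square-root bound is tight for large weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study exact distance labels for graphs with $n$ nodes, $m\geq n$ edges and integer weights in $[1,W]$. Every node receives a bit string, and the strings of any two nodes must determine their distance.

Counting shows that $\Omega(\sqrt m\log W)$ bits are needed (Gavoille et al., J.~Alg.\ 2004). The known schemes, however, store $n^{1-o(1)}$ distances per node even in graphs of bounded degree. Kosowski et al.\ (PODC 2019) proved this unavoidable for hub labelings and gave evidence that other schemes do no better.

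We show that the counting bound is the right answer for large weights. For every fixed $\eps>0$, labels of $O(n^{\eps}\sqrt m\log W)+n^{O(1)}$ bits suffice for all directed and undirected graphs, with polynomial time encoding and decoding. Allowing a quasi-polynomial additive term, we determine the coefficient of $\log W$ to within a factor $2+o(1)$. For undirected graphs it lies asymptotically between $\sqrt{m/2}$ and $\sqrt{2m}$.

The same method determines, to within a factor $O(\log n)$, the amortized label size of unweighted graphs that are labeled in batches. It also gives tight large-weight bounds for directed minimum cuts and for Steiner distances. The case of a single unweighted sparse graph remains open.
\end{abstract}

\section{Introduction}

A \emph{distance labeling scheme} distributes the metric of a graph over its nodes. Each node is given a bit string, its \emph{label}, and a decoder that sees two labels and nothing else must return the distance between their owners. One wants the longest label to be short.

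The two extremes of density are well understood. For trees, Alstrup, G{\o}rtz, Halvorsen and Porat~\cite{trees} placed the label size between $\frac14\log^2n$ and $\frac12\log^2n$, up to lower order terms,\footnote{All logarithms are binary unless written $\ln$.} and Freedman et al.~\cite{FGNW} matched the lower bound. For general unweighted graphs the size is $\Theta(n)$~\cite{AGHP,GPPR}. In between lie the graphs with $O(n)$ edges, for which not even the exponent of $n$ is known. Whether labels of size about $\sqrt n$ exist for bounded degree graphs is one of the main open questions of the area; see~\cite{ADKP,GPPR,KUV}. This paper answers it positively in two settings: large weights, and batches of unweighted graphs.

\paragraph{Weighted graphs.}
Consider graphs with $n$ nodes, at most $m\geq n$ edges and weights in $[1,W]$. The counting argument of Gavoille et al.~\cite{GPPR} gives a lower bound of $\Omega(\sqrt m\log W)$ bits. The scheme in~\cite{AGHP} uses about $\frac n2\log(2W+1)$ bits, and the sublinear schemes for sparse graphs~\cite{ADKP,GKU} still store $n^{1-o(1)}$ distances per node. For every constant $\eps>0$ we give a scheme of size
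\[
O(n^{\eps}\sqrt m\,\log W)+n^{O(1)},
\]
and for undirected graphs we also give a scheme of size
\[
(1+o(1))\sqrt{2m}\,\log W+2^{(\log n)^{O(1)}}.
\]
The additive terms do not depend on $W$. A clique with $m$ edges already needs about $\sqrt{m/2}\log W$ bits. So for large weights, no graph is more than about twice as hard to label as a clique with the same number of edges. In particular, all sparse graphs, expanders included, attain the $O(\sqrt n\log W)$ bound that separators give for planar graphs. For sparse graphs we also obtain a polynomial saving as soon as the weights have $n^\beta$ bits, for any constant $\beta>0$.

\paragraph{Batches of unweighted graphs.}
Suppose that $K$ unrelated graphs share a node set, and that the labels of $u$ and $v$ must give the distance from $u$ to $v$ in each of them. For large $K$ we show that $O(\sqrt m\log n)$ bits per graph suffice, while $\Omega(\sqrt m)$ are needed. Consequently, no lower bound technique whose bounds add up over a batch can improve the $\Omega(\sqrt n)$ bound for unweighted sparse graphs by more than a factor $O(\log n)$.

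\paragraph{Cuts and Steiner distances.}
The method applies to any query whose answer is the weight of a set of edges. For large weights we get labels of asymptotically optimal size for minimum cuts in directed graphs, and for the Steiner distance of $k$ nodes in sparse graphs.

\begin{table}[h!]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\makebox[0pt][c]{
\begin{tabular}{|c|c|c|c|}
\hline
\bf Problem & \bf Range & \bf Lower bound & \bf Upper bound\\
\hline
Distances, undirected & $\log W\geq Q$ & $\sqrt{m/2}\,\log W$ & $\sqrt{2m}\,\log W$\\
\hline
Distances, directed & $\log W\geq Q$ & $\sqrt{m}\,\log W$ & $2\sqrt{m}\,\log W$\\
\hline
Distances & $\log W\geq P$ & $\Omega(\sqrt{m}\log W)$ & $O(n^\eps\sqrt{m}\log W)$\\
\hline
Distances, $m=O(n)$ & $\log W\geq n^\beta$ & $\Omega(\sqrt{n}\log W)$ & $n^{1-\Omega(\beta)}\log W$\\
\hline
Unweighted batch, per graph & $K\geq P$ & $\Omega(\sqrt m)$ & $O(n^\eps\sqrt m\log n)$\\
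\hline
Unweighted batch, per graph & $K\geq Q$ & $\Omega(\sqrt m)$ & $O(\sqrt m\log n)$\\
\hline
Directed minimum cuts & $\log W\geq Q$ & \multicolumn{2}{c|}{$\Theta(\sqrt m\log W)$}\\
\hline
Steiner, $k$ nodes, $m=kn$ & $\log W\geq Q$ & \multicolumn{2}{c|}{$\Theta(n^{1-1/k}\log W)$}\\
\hline
\end{tabular}}
\caption{Summary of the bounds, omitting factors $1\pm o(1)$. Here $\eps>0$, $0<\beta\leq1$ and $k\geq2$ are constants, $P$ is a polynomial in $n$ whose degree depends on $\eps$, and $Q$ is quasi-polynomial in $n$.}
\end{table}

\subsection{Related work}

\paragraph{Hardness for sparse graphs.}
In a \emph{hub labeling}, each node stores its distances to a set of hubs, and any two nodes share a hub on a shortest path between them. Kosowski, Uzna\'nski and Viennot~\cite{KUV} proved that some graphs of maximum degree $3$ need $n/2^{O(\sqrt{\log n})}$ hubs per node. Scaling the weights does not change this, so for large weights our labels are almost quadratically shorter than hub labels that store their distances in full. The same authors reduced the Sum-Index communication problem to distance labeling, and suggested that unweighted sparse graphs may need labels of size $n^{1-o(1)}$. Kopelowitz, Korin and Roditty~\cite{KKR} recently extended the reduction to constant stretch.

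\paragraph{Paths and planar graphs.}
The coefficient of $\log W$ for paths with $k$ nodes is exactly $\frac{k-1}{k}$~\cite{trees}. The scheme achieving this cuts a long number into segments and treats the segments differently at different nodes, as ours does. Weighted planar graphs have labels of $O(\sqrt n\log(nW))$ bits by the separator method of~\cite{GPPR}. For unweighted planar graphs, recent preprints~\cite{planar1,planar2} nearly match the $\Omega(n^{1/3})$ lower bound from~\cite{GPPR}.

\paragraph{Coded caching.}
Our main tool is the coded caching of Maddah-Ali and Niesen~\cite{MN}. There, users store pieces of a library in advance, after which one short broadcast serves all their requests at once. We take the edge weights as the library. The label of $v$ contains a cache, and the label of $u$ contains the broadcast that would be sent if every node requested its distance from $u$. Once the shortest path tree of $u$ is known, these requests are linear functions of the library. That linear functions can be served as cheaply as single files was shown by Wan et al.~\cite{Wan}. The objects in Section~\ref{sec:systems} are a variant of the placement delivery arrays of Yan et al.~\cite{Yan}.

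The scheme in~\cite{MN} cuts each file into exponentially many pieces, which for us would require doubly exponential weights. Shangguan et al.~\cite{SZG} use subexponentially many pieces. Shanmugam et al.~\cite{STD}, building on the Ruzsa--Szemer\'edi graphs of~\cite{AMS}, use linearly many. We need polynomially many pieces together with a nearly optimal broadcast, for caches that hold only about an $m^{-1/2}$ fraction of the library. We get this by combining Nisan--Wigderson designs~\cite{NW} with coordinate sums modulo a period. The idea of taking such sums over nearly disjoint sets comes from the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{Fischer} and Goel et al.~\cite{GKK}.

\paragraph{Other queries.}
Labels for flows in undirected graphs are studied in~\cite{KKKP}, and labels for Steiner distances in~\cite{Peleg}.

\subsection{What remains open}
Nothing here improves the label size for a single graph with unit or polynomially bounded weights, since our additive terms then dominate. The exponents in these terms are large and have not been optimized. Weights with polynomially many bits are nevertheless a necessary part of the general shortest path problem: some systems of shortest paths can only be realized by integer weights with $\Omega(n^2)$ bits~\cite{Lin}. We also leave open the factor $2$ between our upper and lower bounds.

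\section{Preliminaries}

\paragraph{Graphs.}
Graphs are simple and have node set $[n]=\{1,\dots,n\}$. They have at most $m$ edges, where $n\leq m\leq n(n-1)$ in the directed case and $n\leq m\leq\binom n2$ in the undirected case. Each edge $e$ has an integer weight $w(e)\in[1,W]$. The distance $\dist(u,v)$ is the least weight of a path from $u$ to $v$, or $\infty$ if there is none. We write $t=\ceil{\log n}$ throughout. All terms $o(1)$ tend to $0$ as $n\to\infty$, uniformly in $m$ and $W$.

\paragraph{Canonical paths.}
Number the edges $1,2,\dots$, and give edge number $e$ the auxiliary weight $2^{m+1}w(e)+2^e$. Distinct edge sets have distinct auxiliary weights. So if $v$ is reachable from $u$, there is a unique path $P(u,v)$ of least auxiliary weight, and it is a shortest path for $w$. By uniqueness, the paths starting in $u$ form a tree. In an undirected graph, $P(u,v)$ and $P(v,u)$ have the same edges.

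\paragraph{Labeling schemes.}
A scheme for a family of graphs has an encoder, which maps a graph to an assignment of labels to its nodes, and a decoder, which maps the labels of the queried nodes to the answer. The decoder knows the parameters of the family, such as $n$, $m$ and $W$, but not the graph. The \emph{size} of the scheme is the greatest length of a label.

\paragraph{Counting.}
All our lower bounds use the argument of~\cite{GPPR}. Suppose that the table of answers to the queries on $s$ fixed nodes takes at least $Z$ different values over the family. The labels of these nodes determine the table, and there are fewer than $2^{L+1}$ strings of length at most $L$. Hence the size $L$ of any scheme satisfies
\begin{equation}\label{eq:count}
L\geq\frac{\log Z}{s}-1.
\end{equation}

\section{Caching systems}\label{sec:systems}

This section contains the combinatorial construction behind all our upper bounds.

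A \emph{caching system} for $n$ nodes consists of a finite set $X$ of \emph{packets}, a finite set $Y$ of \emph{slots} and, for each $v\in[n]$, a \emph{cache} $C_v\subseteq X$ and an injective map $\phi_v\colon X\to Y$, such that
\begin{equation}\label{eq:system}
\phi_v(x)=\phi_{v'}(x')\text{ and }v\neq v'\quad\Longrightarrow\quad x'\in C_v .
\end{equation}
Thus, whenever $v$ uses a slot, all packets that other nodes send to that slot lie in the cache of $v$. The \emph{density} of the system is $\sigma=\max_v|C_v|/|X|$, and its \emph{rate} is $R=|Y|/|X|$. We want $\sigma R$ close to $1$ and $X$ small.

\subsection{Construction}

Here is a first attempt. Let a packet be a string of $nj$ bits, of which each node owns $j$. Let $\phi_v(x)=(y,c)$, where $c$ consists of the bits owned by $v$ and $y$ is $x$ with these bits set to zero. If $\phi_{v'}(x')=(y,c)$ for another node $v'$, then $x'$ agrees with $y$ on the bits of $v$. So $v$ only needs to cache the packets in which its own bits are zero. This gives $\sigma=2^{-j}$ and $R=2^j$, but exponentially many packets.

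To shrink $X$ we let the nodes own sets of coordinates that are only nearly disjoint. We also replace each bit by a sum of many coordinates, on which a small overlap has little effect. The sets come from the following standard lemma.

\begin{lemma}[\cite{NW}]\label{lem:design}
Let $n\geq2$ and $\ell\geq1$ be integers and let $d=\ell\ceil{6\ell/t}$. There are sets $A_1,\dots,A_n\subseteq[d]$ of size $\ell$ with $|A_v\cap A_{v'}|<t$ for all $v\neq v'$.
\end{lemma}
\begin{proof}
Divide $[d]$ into $\ell$ groups of size $g=\ceil{6\ell/t}$, and consider sets with one element from each group. A uniformly random such set meets a fixed one in at least $t$ elements with probability at most $\binom{\ell}{t}g^{-t}\leq(e\ell/(tg))^t<2^{-t}\leq1/n$. By a union bound, the $n$ sets can be chosen one after another.
\end{proof}

\begin{lemma}\label{lem:system}
For all integers $n,q\geq2$ and $j,s\geq1$ there is a caching system for $n$ nodes with
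\[
R=q^j,\qquad \sigma\leq q^{-j}\exp\Big(2\sqrt{qjt/s}\Big),\qquad \log|X|=js\ceil{6js/t}\log(qs).
\]
\end{lemma}
\begin{proof}
Take $d$ and the sets $A_v$ from Lemma~\ref{lem:design} with $\ell=js$. Divide each $A_v$ into $j$ blocks $A_{v,1},\dots,A_{v,j}$ of size $s$, and write $\one_{v,i}$ for the indicator vector of $A_{v,i}$. Let
\[
X=(\mathbb Z/qs\mathbb Z)^d,\qquad Y=X\times\{0,\dots,q-1\}^j .
\]
The rate and the number of packets are then as stated. For $x\in X$, define the \emph{score} $z_{v,i}(x)\in\{0,\dots,qs-1\}$ to be the sum, modulo $qs$, of the coordinates of $x$ in $A_{v,i}$.

\medskip\noindent\emph{The maps.}
Set $\phi_v(x)=(y,c)$, where
\[
c_i=\floor{z_{v,i}(x)/s}\qquad\text{and}\qquad y=x-\sum_{i=1}^j c_i\one_{v,i}.
\]
We can recover $x$ from $v$, $y$ and $c$, so $\phi_v$ is injective. The blocks of $v$ are disjoint and have size $s$, so
\begin{equation}\label{eq:low}
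z_{v,i}(y)=z_{v,i}(x)-c_is\in\{0,\dots,s-1\}\qquad\text{for all }i.
\end{equation}

\medskip\noindent\emph{The caches.}
Call $\max\{0,z-(s-1)\}$ the \emph{excess} of a score $z$. Let $C_v$ consist of the packets $x$ for which the excesses of $z_{v,1}(x),\dots,z_{v,j}(x)$ sum to at most $qt$.

To verify~\eqref{eq:system}, suppose that $\phi_v(x)=\phi_{v'}(x')=(y,c)$ with $v\neq v'$. Then $x'=y+\sum_{i'}c_{i'}\one_{v',i'}$, and therefore
\[
z_{v,i}(x')\equiv z_{v,i}(y)+\delta_i \pmod{qs},\qquad\text{where }\delta_i=\sum_{i'=1}^jc_{i'}\,|A_{v,i}\cap A_{v',i'}|\geq0 .
\]
Reducing a nonnegative integer modulo $qs$ does not increase it. By~\eqref{eq:low}, the excess of $z_{v,i}(x')$ is thus at most $\delta_i$. Since $\sum_i\delta_i\leq(q-1)|A_v\cap A_{v'}|\leq qt$, we get $x'\in C_v$.

\medskip\noindent\emph{The density.}
For a uniformly random packet, the $j$ scores of $v$ are independent and uniform. We count the score vectors that have total excess at most $qt$ and exactly $h$ entries with positive excess. There are $\binom jh$ choices for the positions of these entries. There are $\binom{qt}{h}$ sequences of $h$ positive integers with sum at most $qt$, and a positive excess determines its score. Each of the other entries has $s$ possible values. With $\lambda=\sqrt{qjt/s}$ we obtain
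\[
\frac{|C_v|}{|X|}\leq\frac1{(qs)^j}\sum_{h=0}^j\binom jh\binom{qt}{h}s^{j-h}
\leq q^{-j}\sum_{h\geq0}\Big(\frac{\lambda^h}{h!}\Big)^2\leq q^{-j}e^{2\lambda}. \qedhere
\]
\end{proof}

We use two choices of parameters.

\begin{lemma}\label{lem:param}
Let $n\geq2$, and let $r\in[1,n]$ be a real number.
\begin{itemize}
\item[(i)] For $0<\eps\leq\frac12$ there is a caching system for $n$ nodes with $R\leq2r$, $\sigma\leq n^\eps/r$ and $|X|\leq n^{O(\eps^{-4}\log(1/\eps))}$.
\item[(ii)] If $r\geq t^2\geq4$, there is one with $R\leq e^{1/t}r$, $\sigma\leq e^{2/t}/r$ and $|X|\leq2^{O(\log^{18}n)}$.
\end{itemize}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:system}, in both cases with $j\leq t$, so that $\log|X|\leq6ts^2\log(qs)$.

For (i), take $q=2$, $j=\max\{1,\ceil{\log r}\}$ and $s=\ceil{81/\eps^2}$. Then $r\leq q^j\leq2r$. As $t\leq2\log n$, we have
\[
2\sqrt{qjt/s}\leq\frac{2\sqrt2}{9}\eps t\leq\frac{4\sqrt2}{9}\eps\log n\leq\eps\ln n .
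\]

For (ii), take $j=\floor{\log r/\log(t^2)}\geq1$, $q=\ceil{r^{1/j}}$ and $s=t^8$. Then $t^2\leq r^{1/j}\leq t^4$. It follows that $q\leq t^4$ and $r\leq q^j\leq(1+t^{-2})^t\,r\leq e^{1/t}r$. Finally, $\sqrt{qjt/s}\leq1/t$.
\end{proof}

\subsection{From caching systems to labels}

Consider any query on pairs of nodes. We say that it \emph{splits over $X$ with parameters $(N,a,h)$} if to every instance we can associate \emph{data} $D_x\in\{0,1\}^N$ for each $x\in X$ and a \emph{header} $H_u\in\{0,1\}^h$ for each $u\in[n]$, with the following property. There is a function $f$ with values in $\{0,1\}^a$ such that the answer for $(u,v)$ is a function of $u$, $v$, $H_u$ and the \emph{partial answers}
\[
F_x(u,v)=f(D_x,H_u,u,v),\qquad x\in X .
\]
Neither function may depend on the instance.

\begin{lemma}\label{lem:labels}
Consider a caching system with packets $X$, density $\sigma$ and rate $R$. A query that splits over $X$ with parameters $(N,a,h)$ has a labeling scheme of size at most
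\[
|X|\,(\sigma N+Ra)+h+t .
\]
If $F_x(u,v)=F_x(v,u)$ always holds and the answer for $u=v$ is a constant, then $a$ can be replaced by $\ceil{a/2}$.
\end{lemma}
\begin{proof}
The label of a node $u$ has four parts: the number $u$, the header $H_u$, the data $D_x$ for all $x\in C_u$ and, for each slot $y\in Y$, the $a$-bit string
\[
M_u(y)=\bigoplus_{(v',x')\,:\,\phi_{v'}(x')=y}F_{x'}(u,v'),
\]
where $\oplus$ is bitwise exclusive or. This gives the stated size. The caching system is fixed, so the number $u$ tells the decoder where each part begins.

Given the labels of $u$ and $v$, the decoder finds $F_x(u,v)$ for each $x\in X$ as follows. One of the terms of $M_u(\phi_v(x))$ is $F_x(u,v)$. Since $\phi_v$ is injective, every other term $F_{x'}(u,v')$ has $v'\neq v$, and so $x'\in C_v$ by~\eqref{eq:system}. The decoder reads $D_{x'}$ in the label of $v$ and $H_u$ in the label of $u$. It can therefore compute all the other terms and cancel them. Having all the partial answers, it computes the answer.

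In the symmetric case, pad the values of $f$ to even length. Redefine $f$ to return the first half of its value when $u<v$ and the second half otherwise. For $u\neq v$, running the procedure above for both $(u,v)$ and $(v,u)$ yields both halves of each partial answer.
\end{proof}

\section{Distances in weighted graphs}

\subsection{Upper bound}

\begin{lemma}\label{lem:dist}
A caching system with packets $X$, density $\sigma$ and rate $R$ gives a distance labeling scheme for weighted directed graphs of size
\[
(\sigma m+R)\big(\log W+O(|X|\log n)\big)+O(n\log n).
\]
For undirected graphs, $R$ can be replaced by $R/2$.
\end{lemma}
\begin{proof}
Identify $X$ with $\{0,\dots,|X|-1\}$ and let $p=\ceil{(\log W+1)/|X|}$. Write every weight in base $2^p$:
\[
w(e)=\sum_{x\in X}w_x(e)\,2^{px},\qquad 0\leq w_x(e)<2^p .
\]
Let $D_x$ list the digits $w_x(e)$ of all edges in order, padded to $N=mp$ bits. Let $H_u$ describe the tree of canonical paths from $u$. That is, for each node other than $u$ it gives the parent and the number of the edge from the parent, or marks the node as unreachable. This takes $h=O(n\log n)$ bits. Define
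\[
F_x(u,v)=\sum_{e\in P(u,v)}w_x(e),
\]
and $F_x(u,v)=0$ if $v$ is unreachable from $u$. This number is determined by $D_x$, $H_u$, $u$ and $v$, and it fits in $a=p+t$ bits. The header shows whether $\dist(u,v)$ is finite, and if so,
\[
\dist(u,v)=\sum_{x\in X}F_x(u,v)\,2^{px}.
\]
So the distance query splits over $X$. Both $|X|p$ and $|X|(a+1)$ are at most $\log W+O(|X|\log n)$, and Lemma~\ref{lem:labels} gives the first claim. In an undirected graph $F_x(u,v)=F_x(v,u)$, which gives the second.
\end{proof}

\begin{theorem}\label{thm:main}
Graphs with $n$ nodes, at most $m$ edges and weights in $[1,W]$ have exact distance labeling schemes of the following sizes.
\begin{itemize}
\item[(i)] For directed and undirected graphs, and any constant $0<\eps\leq\frac12$:
\[
O(n^\eps\sqrt m\,\log W)+n^{O(\eps^{-4}\log(1/\eps))}.
\]
The encoder and the decoder run in time polynomial in $n$ and $\log W$.
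\item[(ii)] For directed graphs: $(2+o(1))\sqrt m\,\log W+2^{O(\log^{18}n)}$.
\item[(iii)] For undirected graphs: $(1+o(1))\sqrt{2m}\,\log W+2^{O(\log^{18}n)}$.
\end{itemize}
\end{theorem}
\begin{proof}
We insert the systems from Lemma~\ref{lem:param} into Lemma~\ref{lem:dist}.

For (i), use Lemma~\ref{lem:param}(i) with $r=\sqrt m$, so that $\sigma m+R\leq3n^\eps\sqrt m$. Each set in Lemma~\ref{lem:design} can be found by trying at most $2^d\leq|X|$ candidates. Since $|X|$ and $|Y|$ are polynomial in $n$, the whole system can be tabulated in polynomial time. The remaining work consists of shortest path computations and polynomially many additions and exclusive ors.

For (ii), use Lemma~\ref{lem:param}(ii) with $r=\sqrt m$, which lies in $[t^2,n]$ for large $n$. Then $\sigma m+R\leq(2+o(1))\sqrt m$. For (iii), take $r=\sqrt{2m}\leq n$ instead. Then
\[
\sigma m+\frac R2\leq(1+o(1))\Big(\frac{m}{\sqrt{2m}}+\frac{\sqrt{2m}}2\Big)=(1+o(1))\sqrt{2m}. \qedhere
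\]
\end{proof}

Shorter weights still allow a polynomial saving if the nodes are served in small groups.

\begin{theorem}\label{thm:moderate}
There is a constant $c>0$ with the following property. For every constant $0<\beta\leq1$, directed graphs with $O(n)$ edges and $\log W\geq n^\beta$ have exact distance labels of size $O(n^{1-c\beta}\log W)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:param}(i) to $g\geq2$ nodes, with $\eps=\frac14$ and $r=\sqrt g$. We get density at most $g^{-1/4}$, rate at most $2\sqrt g$ and at most $g^{\gamma}$ packets, for an absolute constant $\gamma\geq1$. Let $g=\floor{n^{\beta/(2\gamma)}}$, which is at least $2$ for large $n$.

Divide the $n$ nodes into $\ceil{n/g}$ groups of size at most $g$. Each group uses this system, with the same packets but its own copy of the slots. Nodes from different groups never share a slot, so the result is a caching system for $n$ nodes with $\sigma\leq g^{-1/4}$, $R\leq4n/\sqrt g$ and $|X|\leq n^{\beta/2}$. Since $|X|\log n=O(\log W)$, Lemma~\ref{lem:dist} gives labels of size $O(ng^{-1/4}\log W+n\log n)$. The claim follows with $c=1/(8\gamma)$.
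\end{proof}

\subsection{Lower bound}

The bounds below are instances of the argument in~\cite{GPPR}. We include them to make the constants explicit.

\begin{theorem}\label{thm:lower}
Let $W\geq4$. Distance labels for graphs with at most $m$ edges need $(1-o(1))\sqrt m\log(W/2)$ bits in the directed case and $(1-o(1))\sqrt{m/2}\log(W/2)$ bits in the undirected case. Undirected graphs of maximum degree $3$ need $\Omega(\sqrt n\log W)$ bits.
\end{theorem}
\begin{proof}
Take a complete graph on $s$ nodes with weights in $(W/2,W]$, and leave the other nodes isolated. Two edges together weigh more than $W$, so each weight equals the distance between the ends of its edge. There are at least $W/2$ choices for each weight. In the directed case let $s=\floor{\sqrt m}$. Then~\eqref{eq:count} gives $L\geq(s-1)\log(W/2)-1$. In the undirected case let $s=\floor{\sqrt{2m}}$, which gives $L\geq\frac{s-1}{2}\log(W/2)-1$.

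For degree $3$, let $s=2^h$ be the largest power of two with $4s^2\leq n$. Take $s$ left and $s$ right complete binary trees of height $h$, with unit weights. For all $i,j\in[s]$, join leaf $j$ of left tree $i$ to leaf $i$ of right tree $j$ by a \emph{link} of weight $w_{ij}\in(W/2,W]$. A path from the root of left tree $i$ to the root of right tree $j$ has at least $2h$ tree edges. It uses either the link $(i,j)$ alone or at least three links. Hence the distance between these roots is $2h+w_{ij}$. Applied to the $2s$ roots, \eqref{eq:count} gives $L\geq\frac s2\log(W/2)-1$.
\end{proof}

Once $\log W$ is large enough to absorb the additive terms, Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor $2+o(1)$, for directed as well as undirected graphs and for every $m$.

\section{Distances in batches of graphs}

A \emph{batch} is a sequence $G_1,\dots,G_K$ of graphs on $[n]$, each with at most $m$ edges. A labeling scheme for batches gives each node a single label. The labels of $u$ and $v$ must determine the distance from $u$ to $v$ in every $G_i$. The case of most interest is $W=1$.

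\subsection{Upper bound}

\begin{theorem}\label{thm:batch}
Let $0<\eps\leq\frac12$ be a constant. There are $P=n^{O(1)}$ and $Q=2^{O(\log^{18}n)}$ such that batches of $K$ directed or undirected graphs have labels of size $O(Kn^\eps\sqrt m\log(nW))$ when $K\geq P$, and of size $O(K\sqrt m\log(nW))$ when $K\geq Q$.
\end{theorem}
\begin{proof}
Take a caching system with $|X|\leq K$, and distribute the graphs over the packets so that each packet gets at most $p=\ceil{K/|X|}$ of them. Let $D_x$ consist of the edge lists and weights of the graphs in packet $x$. Let $F_x(u,v)$ list the distances from $u$ to $v$ in these graphs. The query then splits over $X$ with $N=O(pm\log(nW))$, $a=O(p\log(nW))$ and empty headers. As $|X|p\leq2K$, Lemma~\ref{lem:labels} gives labels of size $O(K(\sigma m+R)\log(nW))$. The two claims follow from the two parts of Lemma~\ref{lem:param} with $r=\sqrt m$.
\end{proof}

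\subsection{Lower bound}

\begin{theorem}
Batches of $K$ unweighted undirected graphs need labels of size $\Omega(K\sqrt m)$. For graphs of maximum degree $3$ they need labels of size $\Omega(K\sqrt n)$.
\end{theorem}
\begin{proof}
Let each $G_i$ be an arbitrary graph on the same $s=\floor{\sqrt{2m}}$ nodes, the other nodes being isolated. The distances determine the edges, so~\eqref{eq:count} applies with $\log Z=K\binom s2$. For degree $3$, use the trees from the proof of Theorem~\ref{thm:lower}, and let each $G_i$ contain an arbitrary subset of the links, with unit weights. A left and a right root are at distance $2h+1$ exactly when their link is present. So~\eqref{eq:count} applies to the $2s$ roots with $\log Z=Ks^2$.
\end{proof}

\section{Cuts and Steiner distances}

A \emph{selection query} on $k$ nodes assigns to each weighted graph and each $k$-tuple of nodes either a set of edges or the symbol $\infty$. The answer is the weight of that set, or $\infty$. The set may depend on the graph and its weights in any way. The minimum weight of a cut separating $u$ from $v$ in a directed graph is a selection query with $k=2$. Another example is the \emph{Steiner distance} of $k$ nodes in an undirected graph, which is the least weight of a tree containing them.

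\subsection{Upper bound}

\begin{theorem}\label{thm:selection}
Let $k\geq2$ and $0<\eps\leq\frac12$ be constants. Every selection query on $k$ nodes has a labeling scheme of size $O(n^\eps m^{1-1/k}\log W)+n^{O(1)}$, and one of size $O(m^{1-1/k}\log W)+2^{O(\log^{18}n)}$.
\end{theorem}
\begin{proof}
Take a caching system, and let $X^*=X^{k-1}$ and $Y^*=Y^{k-1}$. For a tuple $\vec v=(v_1,\dots,v_{k-1})$ of nodes, define the injective map $\phi_{\vec v}\colon X^*\to Y^*$ by
\[
\phi_{\vec v}(x_1,\dots,x_{k-1})=(\phi_{v_1}(x_1),\dots,\phi_{v_{k-1}}(x_{k-1})).
\]
Let $C^*_v$ consist of the elements of $X^*$ that have some coordinate in $C_v$. Then $|C_v^*|\leq(k-1)\sigma|X^*|$. Suppose that $\phi_{\vec v}(x)=\phi_{\vec v'}(x')$ with $\vec v\neq\vec v'$. Choosing $i$ with $v_i\neq v_i'$ and applying~\eqref{eq:system} in coordinate $i$, we see that $x'\in C^*_{v_i}$.

As in Lemma~\ref{lem:dist}, cut each weight into $|X^*|$ digits of $p=\ceil{(\log W+1)/|X^*|}$ bits, and let $D_x$ list digit $x$ of all weights. Let the header $H_u$ list the selected set, or $\infty$, for every tuple $(u,\vec v)$. This takes $O(n^{k-1}m)$ bits. Let $F_x(u,\vec v)$ be the sum of digit $x$ over the selected set, or $0$ in the case of $\infty$. It has $p+O(\log n)$ bits and is determined by $D_x$, $H_u$ and $\vec v$.

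The label of $u$ contains $u$, $H_u$, the data $D_x$ for $x\in C_u^*$ and, for each $y\in Y^*$, the exclusive or of all $F_{x'}(u,\vec v')$ with $\phi_{\vec v'}(x')=y$. To find $F_x(u,\vec v)$, the decoder takes the string for the slot $\phi_{\vec v}(x)$. By the first paragraph, the data for each unwanted term is in the label of one of $v_1,\dots,v_{k-1}$, so these terms can be cancelled. The partial answers and the header give the answer. The label size is
\[
\big((k-1)\sigma m+R^{k-1}\big)\big(\log W+O(|X|^{k-1}\log n)\big)+O(n^{k-1}m).
\]
Now apply the two parts of Lemma~\ref{lem:param} with $r=m^{1/k}$.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:selectionlower}
Let $k\geq2$ be a constant and let $W\geq(k+1)^2$. Labels for minimum cuts in directed graphs with at most $m$ edges need $\Omega(\sqrt m\log W)$ bits. Labels for the Steiner distance of $k$ nodes in graphs with at most $kn$ edges need $\Omega(n^{1-1/k}\log W)$ bits.
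\end{theorem}
\begin{proof}
For cuts, take $s=\floor{\sqrt m/2}$ left nodes and $s$ right nodes, with an edge directed from every left node to every right node. The only path from a left node $u$ to a right node $v$ is the edge $(u,v)$, so the minimum cut equals its weight. By~\eqref{eq:count}, $L\geq\frac s2\log W-1$.

For Steiner distances, let $s$ be the largest integer with $s+\binom sk\leq n$, so that $s=\Theta(n^{1/k})$. Take $s$ terminals, and for each set $S$ of $k$ terminals add a center adjacent to exactly the members of $S$. Give $k-1$ edges of this star weight $W$, and the last one any weight in $(\frac{k}{k+1}W,W]$. The terminals are pairwise nonadjacent, so the star is the only tree with at most $k$ edges that contains $S$. Any tree with more edges weighs more than $kW$. Hence the Steiner distance of $S$ is the weight of its star, which can be chosen in at least $W/(k+1)$ ways, independently for each $S$. By~\eqref{eq:count},
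\[
L\geq\frac1s\binom sk\log\frac W{k+1}-1=\Omega(n^{1-1/k}\log W). \qedhere
\]
\end{proof}

For large weights, Theorem~\ref{thm:selection} is therefore optimal up to a constant factor for both queries.

\end{document}
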